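\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\orc}{\mathcal{O}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}

\title{A Polylogarithmic-Time Algorithm for Computing\\ Hitting Probabilities of Quantum Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a quantum algorithm that estimates, to precision $\epsilon$, the hitting probabilities of a one-dimensional quantum walk with absorbing boundaries at $0$ and $n$. For any fixed coin of any dimension and any initial state, it uses $\epsilon^{-1}\polylog(n/\epsilon)$ gates and an optimal number $O(1/\epsilon)$ of state preparations. This is an exponential improvement on the HHL-based algorithm of Guan, Wang and Ying. It rests on the fact that every walk whose coin sequence has a short recursive description can be exponentially fast-forwarded. We also compare with classical algorithms that can sample and query the initial state. For a two-state coin, we find a closed formula valid for all initial states, and it removes the exponential quantum advantage. For a four-state walk with one defect, we prove that the advantage is exponential.
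\end{abstract}

\noindent\emph{Keywords:} Quantum walks, Hitting probabilities, Fast-forwarding

\section{Introduction}
A quantum walk replaces the transition probabilities of a random walk by amplitudes~\cite{ADZ,Kempe}. Such walks serve both as models of coherent transport and as a tool for designing quantum algorithms, some of which are exponentially faster than any classical algorithm~\cite{Childs}.

Interference changes the answers to the simplest questions about a walk. A symmetric classical walker placed next to one of two distant absorbing boundaries is almost certain to end there, while a Hadamard walker does so with probability tending to $1/\sqrt2$~\cite{ABNVW}. Hitting probabilities of this kind also describe how a walk-based quantum program terminates.

Exact results have mainly concerned walks that start from a single position. Integral representations and limits were obtained in~\cite{Konno,Bach04}. Bach and Borisov~\cite{BB} found a closed formula for the Hadamard walk, and Kuklinski and Kon~\cite{KK} treated general two-state coins and the three-state Grover coin. Ammara et al.~\cite{Ammara} recently derived large-$n$ formulas for an arbitrary coin state at one position. Related work covers expected absorption times~\cite{Liu}, hitting-time distributions~\cite{Gao} and monitored continuous-time walks~\cite{Singh}.

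For an arbitrary superposition of positions, Guan, Wang and Ying~\cite{GWY} reduced the problem to a linear system and applied the HHL algorithm~\cite{HHL}. Their running time is $O(n^{2.5}\polylog(n))$, against $O(n^{3.25})$ for their classical algorithm. These bounds are for real initial amplitudes and a range of two-state coins, and they rely on a numerical estimate of a condition number. They asked whether the quantum cost can be lowered, possibly to $\polylog(n)$, and whether a classical algorithm can erode the speedup. Later quantum solvers for matrix equations (e.g.~\cite{Somma,Serry}) do not settle the first question. Their cost is polynomial in a condition number or an inverse decay rate, and here a walker in the middle survives for about $n/2$ steps at least.

In this work, we answer both questions. Our main result (Theorem~\ref{thm:main}) is a quantum algorithm whose cost is polylogarithmic in $n$. It needs no assumption on condition numbers, and it allows every initial state and every coin, including coins with more than two states. For hitting within $t$ steps it also allows periodic coins, defects and Fibonacci sequences of coins, at a cost polylogarithmic in $t$. On the classical side, we solve the two-state model of~\cite{GWY} in closed form. This gives an exact algorithm with $O(n)$ operations and a sampling algorithm whose number of queries is independent of $n$. In contrast, we exhibit a four-state walk for which every classical algorithm needs $n^{\Omega(1)}$ queries.

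Section~\ref{sec:walk} defines the walks. Section~\ref{sec:hit} reduces hitting probabilities to a unitary evolution and states the closed formula. Section~\ref{sec:alg} presents the quantum algorithm, followed by a classical one for two-state coins. Section~\ref{sec:disc} discusses the speedup, and Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

\section{One-Dimensional Quantum Walks}\label{sec:walk}
We use the setting of~\cite{Bach04,GWY} with more general coins. The position space $\h_p$ has orthonormal basis $\ket0,\ldots,\ket n$. The direction space $\h_d$ has dimension $d$, and each of its basis states $\ket c$ has a displacement $\sigma(c)\in\{-1,0,1\}$. One step on $\h_p\otimes\h_d$ is performed as follows:
\begin{itemize}
\item The measurement $\{P_0,P_n,M_{no}\}$ is made, where $P_k=\ketbra kk\otimes I$ and $M_{no}=I-P_0-P_n$. The first two outcomes stop the walk.
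\item At each position $1\le k\le n-1$, a unitary coin $T_k$ acts on $\h_d$.
\item The shift $\ket{k,c}\mapsto\ket{k+\sigma(c),c}$ is applied.
\end{itemize}
We write $U$ for the coins followed by the shift, and $M=M_{no}UM_{no}$. The walk is \emph{homogeneous} if all $T_k$ are equal. The \emph{two-state walk} of~\cite{GWY} is the homogeneous walk with directions $L,R$, displacements $-1,1$ and coin
\begin{equation}\label{eq:coin}
T=\begin{pmatrix}a&b\\-e^{i\theta}b^*&e^{i\theta}a^*\end{pmatrix},\qquad |a|^2+|b|^2=1,\quad ab\ne0 .
\end{equation}

The initial state $\ket{\psi_0}$ is any unit vector in the range $\h'$ of $M_{no}$. It is prepared by a circuit $\orc$, and a \emph{call} is one use of $\orc$ or $\orc^\dagger$. We assume that $m$ bits of any coin entry can be computed in time $\poly(m)$.

An algorithm that runs in time $\polylog(n)$ needs a short description of the coins. We use the following standard one.

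\begin{definition}
A \emph{straight-line program} of size $g$ is a list of words $w_1,\ldots,w_g$, each of which is a single coin or the concatenation of two earlier words. It \emph{generates} the word $w_g$.
\end{definition}

Homogeneous sequences have programs of size $O(\log n)$, by repeated doubling. So do sequences with a fixed period, sequences with a fixed number of defects or interfaces, and Fibonacci words. For a word $w$ of $m$ coins, $U_w$ denotes the unitary walk, without measurement, on the cycle of $m$ positions that carries these coins.

\section{Hitting Probabilities}\label{sec:hit}
The probability of reaching position $0$ within $t$ steps, and the hitting probability of position $0$, are
\[
p(t)=\sum_{s=0}^{t-1}\|P_0UM^s\ket{\psi_0}\|^2,\qquad p=\lim_{t\to\infty}p(t).
\]
Position $n$ is handled symmetrically. Our first theorem expresses these quantities through a walk with no measurement.

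\begin{theorem}\label{thm:red}
Place the word $w=I^t\,T_1\cdots T_{n-1}\,I^t$ on the positions $1-t,\ldots,n-1+t$, where $I^t$ is a run of $t$ identity coins. Let $P_{\le0}$ project onto the positions $k\le0$. Then
\begin{equation}\label{eq:pad}
p(t)=\|P_{\le0}U_w^t\ket{\psi_0}\|^2 .
\end{equation}
For a homogeneous walk, there is a constant $c_T$, independent of $n$, $t$ and $\ket{\psi_0}$, such that
\begin{equation}\label{eq:tail}
0\le p-p(t)\le c_T\,n^{8d}/t .
\end{equation}
\end{theorem}

The bound (\ref{eq:tail}) includes coins, such as the three-state Grover coin, for which part of the state is never absorbed. Its exponent is crude, but only $\log t$ will enter the running time.

For the two-state walk, the limit can be evaluated exactly.

\begin{theorem}\label{thm:formula}
In Eq.~(\ref{eq:coin}), let $a=|a|e^{i\alpha}$, $b=|b|e^{i\beta}$ and $r=|a|/(1+|b|)$. Put
\[
\begin{pmatrix}x_k\\y_k\end{pmatrix}
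=\frac{e^{ik(\alpha-\theta/2)}}{\sqrt{1+r^2}}
\begin{pmatrix}r&1\\1&-r\end{pmatrix}
\begin{pmatrix}\langle k,L\ket{\psi_0}\\ e^{i(\beta-\alpha)}\langle k,R\ket{\psi_0}\end{pmatrix}
\]
for $1\le k\le n-1$, and $x_k=y_k=0$ otherwise. For $e\in\{0,1\}$, let
\[
X_e=\sum_{k\equiv e\ (2)}r^{k-1}x_k,\qquad
Y_e=\sum_{k\equiv e\ (2)}r^{n-1-k}y_k,
\]
and let $s_k=\sum_{l\ge1}r^{2l-1}y_{k-2l}$. Then, for every $n\ge2$ and every initial state,
\begin{equation}\label{eq:formula}
\begin{split}
p={}&\frac12+\re\sum_kx_k^*\big(ry_k-(1-r^2)s_k\big)\\
&+\frac{1-r^2}{2(1+r^{2n-2})}\sum_{e=0}^1\Big(|X_e|^2-|Y_e|^2+2r^{n-1}\re X_e^*Y_e\Big).
\end{split}
\end{equation}
\end{theorem}

For example, $\ket{\psi_0}=\ket{j,R}$ gives
\[
p=\frac{|b|}2\cdot\frac{(1+r^{2j-2})(1-r^{2n-2j})}{1+r^{2n-2}},
\]
which for the Hadamard coin ($r=\sqrt2-1$) is the formula of~\cite{BB}. The decay rate $r^2$ also appears in~\cite{Ammara}. What Eq.~(\ref{eq:formula}) adds to~\cite{BB,KK,Ammara} is the interference between different starting positions. The two theorems are proved in Appendices~\ref{app:red} and~\ref{app:formula}.

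\section{A Quantum Algorithm for Computing the Hitting Probabilities}\label{sec:alg}
By Theorem~\ref{thm:red}, it is enough to apply $U_w^t$ with far fewer than $t$ gates, a task known as fast-forwarding~\cite{Atia}. On a homogeneous cycle the Fourier transform does this, but our word $w$ is not homogeneous. Circuits for position-dependent coins, such as those of~\cite{Nzongani}, implement one step at a time. Our main subroutine is the following.

\begin{theorem}\label{thm:ff}
Let $w$ be generated by a straight-line program of size $g$, and let $t\ge1$ and $0<\delta<1$. In time $\poly(d,g,\log(t/\delta))$ one can construct a quantum circuit that maps every state $\ket\psi\ket0$ to within distance $\delta$ of $(U_w^t\ket\psi)\ket0$.
\end{theorem}

The proof is in Appendix~\ref{app:ff}. The circuit uses a clock register with basis $\ket s$, where $s$ is read modulo a power of two $K$. For a unitary $V$ and a damping factor $\rho<1$, define
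\begin{equation}\label{eq:hist}
W_V\ket\psi=\sqrt{1-\rho^2}\sum_{s\ge0}\rho^s\ket s\otimes V^s\ket\psi .
\end{equation}
This is a damped version of Feynman's history state~\cite{Feynman}. Algorithm~\ref{alg:q} builds it by recursion on space.

\begin{algorithm}[ht]
\caption{Q-FastHitting($\orc,t,\epsilon$)}\label{alg:q}
\begin{algorithmic}[1]
\Require The circuit $\orc$, a program for $T_1\cdots T_{n-1}$, a horizon $t$, a precision $\epsilon$
\Ensure An estimate of $p(t)$
\State Extend the program to one for $w=I^tT_1\cdots T_{n-1}I^t$;
\State\label{l:o}Prepare $\ket{\psi_0}$ by one call;
\State\label{l:base}Apply $W_V$ for $V=\sum_k\ketbra kk\otimes T_k$, where $T_k$ runs over the coins of $w$;
\State\label{l:glue}For each concatenation $w'w''$ of the program, in order, glue the cycles of $w'$ and $w''$ at all occurrences of this concatenation;
\State\label{l:shift}Subtract $t$ from the clock, then run lines~\ref{l:glue} and~\ref{l:base} backwards;
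\State\Return the probability that lines~\ref{l:o}--\ref{l:shift} end at a position $k\le0$, found by amplitude estimation.
\end{algorithmic}
\end{algorithm}

The steps have the following meaning.
\begin{enumerate}
\item In line~\ref{l:base}, every position is a cycle of length one. The history state then needs only powers of $d\times d$ matrices.
\item In line~\ref{l:glue}, joining two cycles changes the walk by an operator of rank at most $d$. We give an explicit operator that turns the old history state into the new one, and we implement it in polylogarithmic time. It does not call the earlier stages, so the costs of the stages add. All occurrences of a concatenation are treated at once, in superposition.
\item In line~\ref{l:shift}, moving the clock turns the history of $\ket{\psi_0}$ into that of $U_w^t\ket{\psi_0}$, up to a small error if $(1-\rho)t$ is small. Undoing the preparation leaves $U_w^t\ket{\psi_0}$.
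\end{enumerate}
The recursion is modelled on the classical divide-and-conquer eigensolver~\cite{Cuppen,GE}, which also joins subproblems by low-rank updates. That method takes time at least linear in $n$.

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $0<\epsilon<1/10$. With probability at least $2/3$ and with $O(1/\epsilon)$ calls, Algorithm~\ref{alg:q} estimates to within $\epsilon$
\begin{enumerate}
\item[(i)] the probability $p(t)$ of any walk whose coins have a program of size $g$, using $\epsilon^{-1}\poly(d,g,\log(t/\epsilon))$ further gates;
\item[(ii)] the hitting probability $p$ of the homogeneous walk with any fixed coin, using $\epsilon^{-1}\polylog(n/\epsilon)$ further gates.
\end{enumerate}
For every two-state walk, any quantum algorithm that uses $\orc$ as a black box needs $\Omega(1/\epsilon)$ calls to estimate $p$.
\end{theorem}

\begin{proof}
The extended program has size $g+O(\log t)$. Apply Theorem~\ref{thm:ff} with $\delta=\epsilon/6$. By Eq.~(\ref{eq:pad}), the final position is at most $0$ with a probability within $\epsilon/3$ of $p(t)$. Amplitude estimation~\cite{BHMT} finds this probability to within $\epsilon/3$, with $O(1/\epsilon)$ uses of the circuit and its inverse. This proves (i). For (ii), take $t=\lceil3c_Tn^{8d}/\epsilon\rceil$ and $g=O(\log n)$.

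For the lower bound, the state $\cos\vartheta\,\ket1T^\dagger\ket L+\sin\vartheta\,\ket{n-1}T^\dagger\ket R$ has $p=\cos^2\vartheta$. The choices $\vartheta=\pi/4\pm2\epsilon$ give values of $p$ more than $2\epsilon$ apart, and they can be prepared by unitaries at distance at most $4\epsilon$. After $m$ calls the two final states are within $4m\epsilon$ of each other, by the hybrid argument~\cite{BBBV}. Hence $m=\Omega(1/\epsilon)$.
\end{proof}

We next consider classical computation for the two-state walk. Given the amplitudes of $\ket{\psi_0}$, Algorithm~\ref{alg:c} evaluates the closed formula.

\begin{algorithm}[ht]
\caption{C-ExactHitting($\psi_0$)}\label{alg:c}
\begin{algorithmic}[1]
\Require The coin (\ref{eq:coin}) and the amplitudes of $\ket{\psi_0}$
\Ensure The hitting probability $p$
\State Compute all $x_k,y_k$ and the four sums $X_0,X_1,Y_0,Y_1$;
\State Set $s_1=s_2=0$ and $s_k=ry_{k-2}+r^2s_{k-2}$ for $3\le k\le n-1$;
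\State\Return the right-hand side of Eq.~(\ref{eq:formula}).
\end{algorithmic}
\end{algorithm}

A closer classical counterpart of $\orc$ is \emph{sample-and-query access}~\cite{Tang}. Here one may query any amplitude of $\ket{\psi_0}$, and may sample a pair $(k,c)$ with probability $|\langle k,c\ket{\psi_0}|^2$.

\begin{theorem}\label{thm:classical}
For the two-state walk, Algorithm~\ref{alg:c} computes $p$ exactly with $O(n)$ arithmetic operations. With sample-and-query access, $O(1/\epsilon^2)$ samples and queries suffice to estimate $p$ to within $\epsilon$ with probability $2/3$, uniformly in $n$ and in the coin.
\end{theorem}

The first statement follows from Theorem~\ref{thm:formula}. The second is proved at the end of Appendix~\ref{app:formula}.

\section{Discussion}\label{sec:disc}
Theorem~\ref{thm:classical} shows that, for the two-state walk, no quantum algorithm has an exponential advantage in $n$ over classical sample-and-query algorithms. This holds although the linear system in~\cite{GWY} has full rank. The reason is that the interference between two starting positions decays geometrically with their distance. A slightly larger coin destroys this property.

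\begin{theorem}\label{thm:sep}
There is a family of walks with $d=4$ and $T_2=\cdots=T_{n-1}$, together with initial states whose amplitudes have known absolute values and unknown signs, for which the following holds. A quantum algorithm estimates $p$ to within $1/100$, with probability $2/3$, using $O(1)$ quantum queries to the signs and $\polylog(n)$ gates. A classical algorithm with sample-and-query access needs $\Omega(n^{2/9})$ queries for the same task.
\end{theorem}

The proof, in Appendix~\ref{app:sep}, makes the walk compute a variant of the Forrelation problem of Aaronson and Ambainis~\cite{AA}.

Our results have some limits. We have not optimized the degree of the polynomial in Theorem~\ref{thm:ff}, and we make no claim about small instances. For inhomogeneous walks, Theorem~\ref{thm:main} gives $p(t)$, and passing to $p$ requires a separate bound on $p-p(t)$. We also do not know whether the defect at position $1$ can be removed from Theorem~\ref{thm:sep}.

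\section{Conclusion}\label{sec:conc}
The hitting probabilities of every homogeneous one-dimensional quantum walk can be estimated on a quantum computer in time polylogarithmic in its length, for any efficiently preparable initial state. For two-state coins they also have a closed form, which yields fast classical algorithms. With four states and one defect, the quantum speedup is provably exponential.

\appendix
\section*{Appendix}

\section{Proof of Theorem~\ref{thm:red}}\label{app:red}
Let $\xi$ be the right shift on sequences indexed by $\mathbb Z$. Under the Fourier transform it becomes a variable on the unit circle. We begin with an elementary estimate.

\begin{lemma}\label{lem:poly}
Let $q$ be a Laurent polynomial whose largest and smallest exponents differ by at most $d$. If $\phi$ is supported on $m$ consecutive positions, then
\[\|q(\xi)\phi\|\ge(2m+2d)^{-d}\max_{|\xi|=1}|q(\xi)|\;\|\phi\|.\]
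\end{lemma}
\begin{proof}
Let $\chi=(\xi-\xi_0)\phi$. For $k$ in the support of $\phi$,
\[
\phi_k=\sum_{j=0}^{m-1}\xi_0^j\chi_{k+1+j},\qquad\text{and}\qquad
\phi_k=-\sum_{j=0}^{m-1}\xi_0^{-j-1}\chi_{k-j}\quad(\xi_0\ne0).
\]
Use the first identity if $|\xi_0|\le1$ and the second otherwise. Both give $(1+|\xi_0|)\|\phi\|\le2m\|\chi\|$. Apply this to the linear factors of $q$ in turn. Each factor enlarges the support by at most one position.
\end{proof}

Extend a homogeneous walk to $\mathbb Z$, so that $U=U(\xi)=\mathrm{diag}(\xi^{\sigma(c)})\,T$. Let $\mathcal N$ be the span of those eigenvectors of $U$ that lie in $\h'$. In this appendix, implied constants depend only on $T$ and $\sigma$.

\begin{lemma}\label{lem:gap}
If $\phi\in\h'$ is orthogonal to $\mathcal N$ and $|\lambda|=1$, then $\|\phi\|\le O(n^{2d})\|(U-\lambda)\phi\|$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the set of $\mu$ for which $\det(\mu-U(\xi))$ vanishes identically in $\xi$. Put $f(\lambda)=\prod_{\mu\in\Lambda}(\lambda-\mu)$. Divide $\det(\lambda-U(\xi))$ by the highest possible power of each $\lambda-\mu$, and call the quotient $q(\lambda,\xi)$. For no $\lambda$ does $q$ vanish identically in $\xi$. By compactness, $\max_{|\xi|=1}|q(\lambda,\xi)|$ is bounded away from zero on $|\lambda|=1$.

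Let $|\xi|=1$. An eigenvalue $\lambda'$ of $U(\xi)$ is a root of $f$ or of $q(\cdot,\xi)$, and all roots of these monic polynomials have modulus one. So $|q(\lambda,\xi)f(\lambda')|\le4^d|\lambda'-\lambda|$, and hence $\|q(\lambda,\xi)f(U)\phi\|\le4^d\|(U-\lambda)\phi\|$. The vector $f(U)\phi$ is supported on at most $n+2d$ consecutive positions, so Lemma~\ref{lem:poly} gives
\[\|f(U)\phi\|\le O(n^d)\|(U-\lambda)\phi\|.\]
If $\Lambda$ is empty, we are done. Otherwise let $\mu\in\Lambda$ be nearest to $\lambda$. The other points of $\Lambda$ stay a fixed distance from $\lambda$. Therefore $|\lambda'-\mu|=O(|f(\lambda')|+|\lambda'-\lambda|)$ for all $|\lambda'|=1$, and the spectral theorem yields
\[\|(U-\mu)\phi\|\le O(n^d)\|(U-\lambda)\phi\|.\]

Since $\phi$ is orthogonal to $\h'\cap\ker(U-\mu)$, it remains to prove that
\begin{equation}\label{eq:dist}
\mathrm{dist}\big(\phi,\h'\cap\ker(U-\mu)\big)\le O(n^d)\|(U-\mu)\phi\|\qquad\text{for all }\phi\in\h'.
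\end{equation}
Multiply the rows of $U(\xi)-\mu$ that have $\sigma(c)=-1$ by $\xi$. This preserves norms and produces a linear pencil $A+\xi A'$. By Kronecker's theorem~\cite{Gant}, constant invertible row and column transformations turn any such pencil into a direct sum of
\begin{itemize}
\item a square pencil whose determinant is not identically zero,
\item blocks $(\phi^0,\ldots,\phi^e)\mapsto(\phi^i-\xi\phi^{i-1})_{i=1}^e$ with $0\le e<d$, and
\item transposes of such blocks.
\end{itemize}
These transformations preserve supports and change norms by constant factors, so we may check (\ref{eq:dist}) block by block. A block of the first or third kind has a square submatrix that contains all its columns and has nonzero determinant. Multiplying by the adjugate of this submatrix and using Lemma~\ref{lem:poly} proves the bound. For the second kind, the map with entries $\phi^i_k-\phi^{i-1}_{k-1}$ splits into a direct sum according to the value of $k-i$. Each summand is a matrix with at most $d$ rows and columns and with entries $0,\pm1$. There are finitely many such matrices, so their nonzero singular values are bounded away from zero.
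\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Under $U_w$, amplitude that leaves the positions $1,\ldots,n-1$ keeps moving outwards, and it does not wrap around within $t$ steps. The interior part therefore evolves by $M$. After $t$ steps, the amplitude $P_0UM^s\ket{\psi_0}$ is at position $s+1-t$. These positions are distinct, which proves Eq.~(\ref{eq:pad}).

The space $\mathcal N$ is invariant under $M$ and $M^\dagger$, and $P_0U$ vanishes on it. So we may replace $\ket{\psi_0}$ by its projection onto $\h'\ominus\mathcal N$ and restrict $M$ to this space. For a unit vector $\phi$ there and $|\lambda|=1$,
\[\|(U-\lambda)\phi\|^2=2\re\bra\phi(I-\lambda^*M)\ket\phi\le2\|(I-\lambda^*M)\phi\|.\]
By Lemma~\ref{lem:gap}, $\|(I-zM)^{-1}\|=O(n^{4d})$ on $|z|=1$. In particular, $M$ has spectral radius below one, and Parseval's identity gives $\sum_s\|M^s\psi_0\|^2=O(n^{8d})$. The terms are nonincreasing, so $p-p(t)\le\|M^t\psi_0\|^2=O(n^{8d}/t)$.
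\end{proof}

\section{Proofs of Theorems~\ref{thm:formula} and~\ref{thm:classical}}\label{app:formula}
We exhibit a conserved quadratic form with suitable boundary values. This is the martingale method for the gambler's ruin problem. An explicit solution of an operator equation was used in a similar way for expected absorption times in~\cite{Liu}.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Extend the walk, and the unitary change of coordinates $\psi\mapsto\phi_k=(x_k,y_k)^T$, to $\mathbb Z$. The phases in this change turn the coin into $e^{i\theta/2}\left(\begin{smallmatrix}|a|&|b|\\-|b|&|a|\end{smallmatrix}\right)$. We drop the global phase. Since $|a|=2r/(1+r^2)$ and $|b|=(1-r^2)/(1+r^2)$, the walk in the new coordinates is
\[
U(\xi)=\frac1{1+r^2}\begin{pmatrix}r(\xi+\xi^{-1})&r^2\xi^{-1}-\xi\\ \xi^{-1}-r^2\xi&r(\xi+\xi^{-1})\end{pmatrix}.
\]
Up to phases, the directions $L$ and $R$ become $u=(r,1)^T/\sqrt{1+r^2}$ and $v=(1,-r)^T/\sqrt{1+r^2}$.

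Let $\eta=r^{2n-2}/(1+r^{2n-2})$, and write $[\,\cdot\,]$ for the indicator of a condition. For $j,k\in\mathbb Z$, set $D_{jk}=0$ if $j-k$ is odd, and otherwise
\begin{equation}\label{eq:D}
D_{jk}=(1-r^2)\begin{pmatrix}(1-\eta)r^{j+k-2}&(\eta-[j>k])r^{j-k-1}\\(\eta-[j<k])r^{k-j-1}&-\eta r^{-j-k}\end{pmatrix}
+[j=k]\begin{pmatrix}0&r\\r&0\end{pmatrix}.
\end{equation}
This defines a Hermitian form $D(\phi)=\sum_{j,k}\phi_j^\dagger D_{jk}\phi_k$ on finitely supported sequences.

\emph{The form is conserved.} The sequences $(r^k,0)^T$ and $(0,r^{-k})^T$ are fixed by $U$, as one sees by putting $\xi=1/r$ and $\xi=r$. Thus $U$ exchanges the restrictions of each sequence to even and odd positions. The terms of Eq.~(\ref{eq:D}) without indicators are multiples of outer products of these restrictions, summed over both parities. Hence they are conserved. The terms with indicators form the translation-invariant operator
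\[
\begin{pmatrix}0&f(\xi)\\f(\xi^{-1})&0\end{pmatrix},\qquad
f(\xi)=r-(1-r^2)\sum_{l\ge1}r^{2l-1}\xi^{2l}=\frac{r(1-\xi^2)}{1-r^2\xi^2}.
\]
It commutes with $U(\xi)$, because
\[f(\xi)(\xi^{-1}-r^2\xi)=r(\xi^{-1}-\xi)=f(\xi^{-1})(r^2\xi^{-1}-\xi).\]
Therefore $D(U\phi)=D(\phi)$.

\emph{Boundary values.} Substituting in Eq.~(\ref{eq:D}) and using $\eta=(1-\eta)r^{2n-2}$, we get $u^TD_{0k}=0$ for $k>0$ and $v^TD_{nk}=0$ for $k<n$. We also get
\[
u^TD_{00}u=\frac{(1-r^2)+2r^2}{1+r^2}=1,\qquad
v^TD_{nn}v=\frac{-(1-r^2)-2r^2}{1+r^2}=-1 .
\]
For $\phi\in\h'$, the component of $U\phi$ at $0$ is a multiple of $u$, and the component at $n$ is a multiple of $v$. So
\begin{equation}\label{eq:step}
D(\phi)=D(U\phi)=D(M\phi)+\|P_0U\phi\|^2-\|P_nU\phi\|^2 .
\end{equation}

\emph{Summation.} An eigenvector of $M$ with an eigenvalue $\lambda$ of modulus one would be a finitely supported eigenvector of $U$. There is none, since $\det(\lambda-U(\xi))=\lambda^2-|a|(\xi+\xi^{-1})\lambda+1$ does not vanish identically. So $M^s\to0$, and the two hitting probabilities add up to one. Iterating Eq.~(\ref{eq:step}) from the initial state gives $D(\phi)=2p-1$. Expanding $D(\phi)$ by Eq.~(\ref{eq:D}) gives Eq.~(\ref{eq:formula}): the terms with indicators produce its first sum, and the other terms its second.
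\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
The numbers $\pi_l=(1-r^2)r^{2l-2}$, $l\ge1$, form a probability distribution. If $1\le j<j+2l\le n-1$, then each entry of $D_{j,j+2l}$ has modulus at most $\pi_l$, by Eq.~(\ref{eq:D}) and $\eta\le r^{2n-2}$. So $\|D_{j,j+2l}\|\le2\pi_l$. Also $\|D_{jj}\|\le1$, since $D(\phi)=2p-1$ for every unit vector in $\h'$.

Sample $j$ with probability $\|\phi_j\|^2$ and, independently, $l$ with probability $\pi_l$. With four queries, compute
\[
Z=\frac{\phi_j^\dagger D_{jj}\phi_j+2\pi_l^{-1}\re\phi_j^\dagger D_{j,j+2l}\phi_{j+2l}}{\|\phi_j\|^2},
\]
where $\phi_k=0$ for $k\ge n$. Then $\mathbb EZ=2p-1$. Moreover $|Z|\le1+4\|\phi_{j+2l}\|/\|\phi_j\|$, so $\mathbb EZ^2\le34$. Average $O(1/\epsilon^2)$ independent copies and apply Chebyshev's inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:ff}}\label{app:ff}
Put $\tau=\lceil4t/\delta^2\rceil$, $\rho=1-1/\tau$ and $\nu=\sqrt{1-\rho^2}$. The clock size $K$ is at least a large constant times $\tau^3$ and will be fixed at the end. We use two abbreviations:
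\begin{itemize}
\item An error is \emph{negligible} if it is at most $\poly(\tau,g,d,\log K)\,K^{-c}$ for an absolute constant $c>0$. The sign $\approx$ denotes a negligible error in norm.
\item A computation or circuit is \emph{efficient} if its cost is $\poly(d,g,\log K)$ and its error is negligible.
\end{itemize}
An isometry of dimension $O(d)$ can be applied efficiently if its entries are efficiently computable from control registers. One computes a decomposition into elementary rotations, applies them, and uncomputes. A contraction of dimension $O(d)$ is block-encoded in the same way. Here a \emph{block-encoding} of $A$ is a circuit that acts as $A$ when its ancillas are prepared in, and projected onto, $\ket0$.

Let $Z\ket s=\ket{s+1}$ be the clock shift, and let $\Pi$ project onto the clock values $1,\ldots,K/2$. With $z_j=e^{2\pi ij/K}$, the Fourier basis $\ket{\hat\jmath}=K^{-1/2}\sum_sz_j^{-s}\ket s$ satisfies $Z\ket{\hat\jmath}=z_j\ket{\hat\jmath}$. Summing geometric series in Eq.~(\ref{eq:hist}) gives, for $0\le s\le K/2$,
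\begin{equation}\label{eq:WW}
W_V^\dagger Z^{-s}W_V=\sum_{m\equiv s\ (K)}\rho^{|m|}V^m\approx\rho^sV^s .
\end{equation}
In particular, $W_V$ is an isometry up to a negligible error.

\subsection{Gluing two cycles}
Let $\h_\pm\subseteq\h_d$ be spanned by the directions with $\sigma(c)\ne0$. For a word $w$, define an isometry $J_w$ on $\h_\pm$. It puts $\ket c$ at the first position of $w$ if $\sigma(c)=1$, and at the last position if $\sigma(c)=-1$.

Fix a concatenation $w=w'w''$ of the program, and put $U_0=U_{w'}\oplus U_{w''}$ and $U_1=U_w$. An amplitude that wraps around one of the short cycles under $U_0$ enters the other word under $U_1$. So $U_1$ equals $U_0$ followed by the exchange of $J_{w'}\ket c$ and $J_{w''}\ket c$ for all $c$. That is,
\begin{equation}\label{eq:refl}
U_1=(I-2BB^\dagger)U_0,\qquad U_0=(I-2BB^\dagger)U_1,\qquad B=\frac{J_{w'}-J_{w''}}{\sqrt2}.
\end{equation}
For $i=0,1$ and $|z|<1$, define
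\[
R_i(z)=(I-zU_i)^{-1},\qquad C_i(z)=B^\dagger(2R_i(z)-I)B,
\]
\[
E_i=\nu\sum_{s\ge0}\rho^sZ^s\otimes U_i^sB=\sum_j\ketbra{\hat\jmath}{\hat\jmath}\otimes\nu R_i(\rho z_j)B .
\]
The resolvent identity reads
\begin{equation}\label{eq:res}
R_1=R_0-2R_1BB^\dagger(R_0-I).
\end{equation}
Multiplying by $B$ gives $R_1BC_0=R_0B$. By symmetry $R_0BC_1=R_1B$, and so $C_1=C_0^{-1}$.

The following operator plays the role of a wave operator in scattering theory.

\begin{lemma}\label{lem:wave}
Let $\Theta=I-2E_1\Pi E_0^\dagger$. Then $\Theta W_{U_0}\approx W_{U_1}$ and $\Theta^\dagger W_{U_1}\approx W_{U_0}$.
\end{lemma}
\begin{proof}
We have $E_0^\dagger W_{U_0}=\sum_{m\in\mathbb Z}\rho^{|m|}\ket m\otimes B^\dagger U_0^m$. Apart from terms with $|m|\ge K/2$, the projector $\Pi$ keeps exactly the terms with $m\ge1$. Since $\|E_1\|\le\tau$,
\[
E_1\Pi E_0^\dagger W_{U_0}\approx\nu\sum_{s\ge0}\rho^s\ket s\otimes\sum_{m=1}^sU_1^{s-m}BB^\dagger U_0^m .
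\]
By Eq.~(\ref{eq:refl}), $2BB^\dagger U_0=U_0-U_1$, so the inner sum telescopes to $(U_0^s-U_1^s)/2$. This proves the first claim. Exchanging the indices $0$ and $1$ turns $\Theta$ into $\Theta^\dagger$ and proves the second.
\end{proof}

The norms of $E_0$ and $E_1$ can be of order $\sqrt\tau$, so we cannot afford to block-encode them separately. The next lemma shows that they are not large in the same range of frequencies. It is a matrix $A_2$ condition of the kind known in finite-rank perturbation theory~\cite{LT}.

An \emph{arc} is a set of cyclically consecutive indices modulo $K$. For an arc $X$, put
\[
A_i(z)=\frac{C_i(z)+C_i(z)^\dagger}2=(1-|z|^2)B^\dagger R_i(z)^\dagger R_i(z)B,\qquad
\Gamma_i(X)=\frac1{|X|}\sum_{j\in X}A_i(\rho z_j).
\]
For $|z|\le\rho$, the eigenvalues of $A_i(z)$ lie in $[1/(2\tau),2\tau]$, and $\|C_i'(z)\|\le2\tau^2$. Let $\bar\Gamma_i(X)$ be the mean of $A_i$ over the curve $\{\rho z_je^{i\omega}:j\in X,\ |\omega|\le\pi/K\}$. Then
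\begin{equation}\label{eq:riem}
\|\Gamma_i(X)-\bar\Gamma_i(X)\|=O(\tau^2/K),\qquad\text{and hence}\qquad\Gamma_i(X)\le2\bar\Gamma_i(X).
\end{equation}

\begin{lemma}\label{lem:A2}
If $X$ and $Y$ are arcs of size $h\le K/4$ inside a common arc of size $4h$, then $\|\Gamma_1(X)^{1/2}\Gamma_0(Y)^{1/2}\|$ is bounded by an absolute constant.
\end{lemma}
\begin{proof}
Take $j\in X$ and $\zeta=\rho(1-h/K)z_j$. On the curves belonging to $X$ and $Y$, the Poisson kernel of the disc $|z|\le\rho$ at $\zeta$ is at least a constant times $K/h$. Each curve has normalized measure $h/K$. The functions $A_i$ are harmonic and positive definite, so Eq.~(\ref{eq:riem}) gives $\Gamma_1(X)\le cA_1(\zeta)$ and $\Gamma_0(Y)\le cA_0(\zeta)$ for an absolute constant $c$.

Write $C_0(\zeta)=A_0+iH$ with $H$ Hermitian. From $C_1=C_0^{-1}$ we obtain
\[A_1^{-1}=C_0^\dagger A_0^{-1}C_0=A_0+HA_0^{-1}H\ge A_0.\]
Therefore $\Gamma_1(X)\le cA_0(\zeta)^{-1}\le c^2\Gamma_0(Y)^{-1}$, which is the claim.
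\end{proof}

\subsection{A circuit for the gluing operator}
An arc is \emph{dyadic} if it consists of all indices with given leading bits. The state preparation in the next lemma follows the bitwise method of~\cite{GR} and its matrix form~\cite{Schon}.

\begin{lemma}\label{lem:prep}
For a dyadic arc $X$ of size $h$, the matrix $\Gamma_i(X)$ can be computed efficiently. Controlled on the leading bits that name $X$, the isometry
\[
F_i(X)=h^{-1/2}\sum_{j\in X}\ket{\hat\jmath}\otimes\nu R_i(\rho z_j)B\,\Gamma_i(X)^{-1/2}
\]
on $\h_\pm$ can be applied efficiently.
\end{lemma}
\begin{proof}
\emph{Point values.} For every word of the program, let $R_w=(I-zU_w)^{-1}$ and $G_w=J_w^\dagger R_wJ_w$, where $|z|\le\rho$. For a single coin these are computed directly. For $w=w'w''$, put $J=J_{w'}\oplus J_{w''}$ and $G=G_{w'}\oplus G_{w''}$. There are constant isometries $B_0,J_0:\h_\pm\to\h_\pm\oplus\h_\pm$ with $B=JB_0$ and $J_w=JJ_0$. Then $C_0=B_0^\dagger(2G-I)B_0$, and Eq.~(\ref{eq:res}) gives
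\begin{equation}\label{eq:rec}
R_1J=R_0JQ,\qquad G_w=J_0^\dagger GQJ_0,\qquad Q=I-2B_0C_0^{-1}B_0^\dagger(G-I).
\end{equation}
The matrices $G$, $C_0$ and $C_0^{-1}=C_1$ have norm $O(\tau)$. So each of the at most $g$ steps of this recursion magnifies small errors by at most $\poly(\tau,d)$. Working with $O(g\log(dK))$ bits, we obtain all $G_w(z)$ and $C_i(z)$ to within $K^{-3}$.

\emph{Means.} By Eq.~(\ref{eq:riem}), it suffices to compute $\bar\Gamma_i(X)$. This is the Hermitian part of $\frac K{2\pi h}\int C_i(z)\frac{dz}{\sqrt{-1}\,z}$, taken along the curve of $X$. Deform the curve into a polygonal path that runs radially inwards, passes around the origin at distance about $1/2$, and runs radially outwards. Cut this path into $O(\log\tau)$ segments, each shorter than a quarter of its distance from the origin and from the unit circle. Within half that distance of a segment, the integrand is analytic and of size $O(\tau)$. Gaussian quadrature therefore converges geometrically, and $O(\log K)$ nodes per segment give the integral to within $O(K^{-2})$.

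\emph{The frequency register.} If $X_0,X_1$ are the halves of $X$, then $\Gamma_i(X)=(\Gamma_i(X_0)+\Gamma_i(X_1))/2$. Hence
\[
2^{-1/2}\sum_{e=0}^1\ket e\otimes\Gamma_i(X_e)^{1/2}\Gamma_i(X)^{-1/2}
\]
is an isometry. It is efficiently computable, as all eigenvalues involved lie in $[1/(2\tau),2\tau]$. Use it to generate the next bit of $j$, and repeat on $X_e$. The product telescopes to
\[h^{-1/2}\sum_{j\in X}\ket{\hat\jmath}\otimes A_i(\rho z_j)^{1/2}\Gamma_i(X)^{-1/2}.\]

\emph{The position register.} Write $\mathrm{pol}(F)=F(F^\dagger F)^{-1/2}$. It remains to apply $\mathrm{pol}(R_iB)$ at $z=\rho z_j$, controlled on $j$. By Eq.~(\ref{eq:rec}), each of $R_0B$, $R_1B$ and $R_wJ_w$ has the form $R_0JQ'$ for a computable matrix $Q'$. Each has its singular values in $[1/2,\tau]$. Since $\nu^2(R_0J)^\dagger R_0J=G+G^\dagger-I$,
\[
\mathrm{pol}(R_0JQ')=\big(\mathrm{pol}(R_{w'}J_{w'})\oplus\mathrm{pol}(R_{w''}J_{w''})\big)\;
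\mathrm{pol}\big((G+G^\dagger-I)^{1/2}Q'\big).
\]
The last factor is an isometry of dimension $O(d)$. It generates one bit, which selects $w'$ or $w''$. We continue with the selected word, whose index is computed from the bits generated so far. After at most $g$ rounds we reach a single coin and apply its isometry directly. The bits, padded with zeros, describe a path in the derivation tree of $w$. Paths and positions determine each other in time $\poly(g)$, using the lengths of the words. So the path can be reversibly replaced by the position.
\end{proof}

We now split $\Pi$ as in the fast multipole method~\cite{FMM}. Hierarchical splittings were used to block-encode kernel matrices in~\cite{NKL}. Here the kernel carries the very uneven weights $E_0$ and $E_1$, which Lemmas~\ref{lem:A2} and~\ref{lem:prep} allow us to handle.

\begin{lemma}\label{lem:block}
There is an efficient block-encoding of $\Theta/\alpha$ for some $\alpha=O(\log K)$.
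\end{lemma}
\begin{proof}
In the Fourier basis, $\Pi_{jj}=1/2$, and
\[
\Pi_{jl}=\frac{z_j\,(1-(-1)^j(-1)^l)}{K(z_l-z_j)}\qquad(j\ne l).
\]
Partition the pairs $(j,l)$ into products $X\times Y$ of dyadic arcs of equal size $h\le K/4$. A \emph{far} pair consists of arcs that are neither equal nor adjacent, while their dyadic parents are equal or adjacent. What is left are the \emph{near} pairs, which consist of equal or adjacent single indices. Lemma~\ref{lem:A2} applies to all these pairs. Group them into $O(\log K)$ \emph{layers}, according to $h$ and the translation that takes $Y$ to $X$. Within a layer, no $X$ and no $Y$ is repeated.

For a far pair, let $c_X,c_Y$ be the midpoints of the arcs on the unit circle. For $j\in X$ and $l\in Y$, both $|z_j-c_X|$ and $|z_l-c_Y|$ are at most $\pi h/K$, while $|c_Y-c_X|\ge2\sin(2\pi h/K)\ge8h/K$. Hence
\[
\frac1{z_l-z_j}=\sum_{k,k'\ge0}\binom{k+k'}k\frac{(z_j-c_X)^k(c_Y-z_l)^{k'}}{(c_Y-c_X)^{k+k'+1}} .
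\]
This writes $h\Pi_{jl}$ as a sum of terms $\gamma f(j)f'(l)$, where $f,f'$ are explicit functions of modulus at most one. There are two terms for each $(k,k')$, with weight $\gamma=\frac18\binom{k+k'}k(\pi/8)^{k+k'}$. The weights add up to $\frac14(1-\pi/4)^{-1}<2$, and those with $k+k'>5\log_2K$ add up to $O(1/K)$. For a near pair, one term of weight one suffices.

Regard $f$ and $f'$ as diagonal operators. One term in one layer contributes to $E_1\Pi E_0^\dagger$ the operator
\[
\gamma\sum_{(X,Y)}f\,F_1(X)\,\big(\Gamma_1(X)^{1/2}\Gamma_0(Y)^{1/2}\big)\,F_0(Y)^\dagger f' .
\]
The sum, divided by the constant of Lemma~\ref{lem:A2}, has the following efficient block-encoding. Read $Y$ from the leading bits, and flag a failure if $Y$ is not in the layer. Apply $f'$. Run the circuit for $F_0(Y)$ backwards, and flag a failure unless its auxiliary inputs are zero. Apply the normalized middle factor. Translate the leading bits from $Y$ to $X$, and apply $F_1(X)$ and $f$.

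In particular, each such sum has norm $O(1)$, so dropping the terms with $k+k'>5\log_2K$ causes a negligible error. There remain $O(\log^3K)$ terms of total weight $O(\log K)$. A linear combination of block-encodings is block-encoded with normalization equal to its total weight~\cite{GSLW}. Including the identity term of $\Theta$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:glue}
There is an efficient circuit that maps $W_{U_0}\ket\psi\ket0$ to $W_{U_1}\ket\psi\ket0$ for every state $\ket\psi$.
\end{lemma}
\begin{proof}
Increase $\alpha$ so that $1/\alpha=\sin(\pi/(4m+2))$ for an integer $m=O(\log K)$. Let $A\approx\Theta/\alpha$ be the block that Lemma~\ref{lem:block} then encodes. Oblivious amplitude amplification uses this circuit and its inverse $2m+1$ times. It block-encodes $A\,q(A^\dagger A)$, where $q$ is the polynomial defined by $\sin\vartheta\;q(\sin^2\vartheta)=\sin((2m+1)\vartheta)$~\cite{GSLW}.

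We have $q(\alpha^{-2})=\alpha$. On $[0,1]$ we have $|q|\le2m+1$, and so $|q'|=O(m^3)$ by Markov's polynomial inequality. Lemma~\ref{lem:wave} gives $A^\dagger AW_{U_0}\approx\alpha^{-2}W_{U_0}$. The spectral theorem then gives $q(A^\dagger A)W_{U_0}\approx\alpha W_{U_0}$, and hence $Aq(A^\dagger A)W_{U_0}\approx W_{U_1}$. Both history states have norm $\approx1$, so the part of the output with nonzero ancillas is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ff}]
Let $w$ now be the whole word. Start with $V=\sum_k\ketbra kk\otimes T_k$, the direct sum of its cycles of length one. The clock state proportional to $\sum_{s<K}\rho^s\ket s$ is a product state of its bits. After preparing it, apply $T_k^s$ controlled on $k$ and $s$; this matrix is computed by repeated squaring. Thus $W_V$ is implemented efficiently.

Process the concatenations in the order of the program. The occurrences of one concatenation $w'w''$ in the derivation tree occupy disjoint intervals. When its turn comes, each of these intervals carries the two cycles of $w'$ and $w''$. By descending the tree, we can decide whether a position $k$ lies in such an interval, and find the left end $k_0$ of that interval. If it does, reversibly replace $k$ by $(k_0,k-k_0)$, apply Lemma~\ref{lem:glue} to the clock, the offset $k-k_0$ and the direction, and restore $k$. The map $V\mapsto W_V$ respects direct sums. So this step glues all occurrences, with the error of a single one.

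The errors of the at most $g$ stages add. We obtain an efficient circuit $\mathcal A$ with $\mathcal A\ket\psi\ket0\approx W_{U_w}\ket\psi\ket0$. By Eq.~(\ref{eq:WW}), the circuit $\mathcal A^\dagger Z^{-t}\mathcal A$ block-encodes $\rho^tU_w^t$ up to a negligible error. Choose $K=(\tau gd/\delta)^{O(1)}$ so that this error is at most $\delta^2/4$. Since $\rho^t\ge1-\delta^2/4$, the inner product of the output with $(U_w^t\ket\psi)\ket0$ has real part at least $1-\delta^2/2$. The distance between them is therefore at most $\delta$. Finally, $\log K=O(\log(2tgd/\delta))$, which gives the stated cost.
\end{proof}

\section{Proof of Theorem~\ref{thm:sep}}\label{app:sep}
\emph{The walk.} Take directions $L_1,L_2,S,R$ with displacements $-1,-1,0,1$, and let $n=8N+2$. At positions $k\ge2$, the coin fixes $\ket{L_2}$ and $\ket R$ and acts by
\[
\ket{L_1}\mapsto\frac{\ket{L_1}+\ket S}{\sqrt2},\qquad \ket S\mapsto\frac{\ket{L_1}-\ket S}{\sqrt2}.
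\]
The coin $T_1$ fixes $\ket S$ and acts by
\[
\frac{\ket{L_1}+\ket{L_2}}{\sqrt2}\mapsto\ket{L_1},\qquad
\frac{\ket{L_1}-\ket{L_2}}{\sqrt2}\mapsto\ket R,\qquad \ket R\mapsto\ket{L_2}.
\]
The initial states are
\[
\ket{\psi_0}=\sum_{k=N+1}^{2N}x_k\ket{k+1,L_1}+\sum_{s=1}^{8N}y_s\ket{s+1,L_2},\qquad
x_k=\frac{\pm1}{\sqrt{2N}},\quad y_s=\frac{\pm1}{\sqrt{16N}} .
\]
The amplitudes for a walker in direction $L_1$ to advance by one position, indexed by the time taken, have the generating function
\[
f(z)=\frac z{\sqrt2}+\frac{z^2/2}{1+z/\sqrt2}=z\,\frac{1+\sqrt2z}{\sqrt2+z}.
\]
Write $f(z)^k=\sum_sH_{sk}z^s$. At time $s$, the amplitudes of $\ket{1,L_1}$ and $\ket{1,L_2}$ are $(Hx)_s$ and $y_s$. Amplitude sent into direction $R$ never returns. Since $f(0)=0$ and $|f|=1$ on the unit circle, the real matrix $H$ has orthonormal columns. Therefore
\begin{equation}\label{eq:forr}
p=\tfrac12\|Hx+y\|^2=\tfrac12+y^THx .
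\end{equation}

Write $f(e^{i\omega})=e^{i\varphi(\omega)}$, so that $\varphi'(\omega)=1+1/(3+2\sqrt2\cos\omega)$. Parseval's identity gives $\sum_ssH_{sk}^2=\frac k{2\pi}\int_0^{2\pi}\varphi'=2k$. By Markov's inequality,
\begin{equation}\label{eq:mass}
\sum_{s=1}^{8N}H_{sk}^2\ge\frac12\qquad(N<k\le2N).
\end{equation}
The functions $\varphi''$ and $\varphi'''$ have no common zero. So the circle splits into finitely many intervals, on each of which one of them is bounded away from zero. Van der Corput's lemma~\cite{Stein} states that $|\int e^{i\Phi}|=O(\lambda^{-1/m})$ over any interval on which $|\Phi^{(m)}|\ge\lambda$, for fixed $m\ge2$. Applied to $\Phi=k\varphi(\omega)-s\omega$, it gives
\[\eta:=\max_{s\ge0,\ N<k\le2N}|H_{sk}|=O(N^{-1/3}).\]

\emph{The quantum bound.} For $t>8N$, the Cauchy--Schwarz and Markov inequalities give
\[p-p(t)\le\tfrac12\|x\|^2\sum_{k=N+1}^{2N}\frac{2k}t\le\frac{N^2}t.\]
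The state $\ket{\psi_0}$ can be prepared with one query to the signs and $\polylog(n)$ gates, and the coins have a program of size $O(\log n)$. Apply Theorem~\ref{thm:main}(i) with $t=200N^2$ and $\epsilon=1/200$.

\emph{The classical bound.} Samples carry no information about the signs, so only queries matter. Following~\cite{AA}, we take the signs of $y_s$ and $x_k$ from standard Gaussian variables $u_s$ and $v_k$. Under the distribution $\mathcal P_0$ all these variables are independent. Under $\mathcal P_1$ the $u_s$, $s\ge0$, are independent, and $v_k=\sum_sH_{sk}u_s$. In both cases, distinct variables have covariance at most $\eta$ in absolute value.

Under $\mathcal P_0$ the mean of $p$ is $1/2$. The product of the signs of two standard Gaussians with covariance $c$ has mean $\frac2\pi\arcsin c$, and $c\arcsin c\ge c^2$. So by Eqs.~(\ref{eq:forr}) and~(\ref{eq:mass}), the mean of $p$ under $\mathcal P_1$ is at least
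\[\frac12+\frac1{\sqrt{32}\,N}\cdot\frac2\pi\cdot\frac N2>\frac12+\frac1{18}.\]
Given a classical algorithm as in the theorem, take the median of a constant number of runs and clip it to $[0,1]$, so that the failure probability is at most $1/200$. The mean outputs under the two distributions then differ by more than $1/18-3/100>1/50$. Fixing the random bits, we obtain a deterministic algorithm with the same property. Suppose that it makes $m$ distinct queries, and let it see the Gaussian values themselves. We may assume $m\eta\le1/2$, since otherwise $m=\Omega(N^{1/3})$.

Let $a$ be the vector of the answers received so far. Under $\mathcal P_0$, the next answer is a standard Gaussian. Under $\mathcal P_1$, it is Gaussian with mean $c^T\Sigma^{-1}a$ and variance $1-c^T\Sigma^{-1}c$. Here $\Sigma$ is the covariance matrix of the variables already queried, and $c$ lists their covariances with the new one. We have $\|\Sigma^{-1}\|\le2$ and $\|c\|^2\le m\eta^2$. So the relative entropy of the first conditional law with respect to the second is $O(m\eta^2(1+\|a\|^2))$.

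Under $\mathcal P_0$, the mean of $\|a\|^2$ is at most $m$. By the chain rule, the relative entropy between the two distributions of transcripts is $O(m^3\eta^2)$. Their total variation distance exceeds $1/50$, so Pinsker's inequality forces $m=\Omega(\eta^{-2/3})=\Omega(n^{2/9})$. \hfill$\Box$

\end{document}
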